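# Counting Higgs doublets with the lightest neutral Higgs boson

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many Higgs doublets can be inferred from the lightest neutral scalar alone, allowing for CP violation. For models with natural flavour conservation we find the exact region of its tree-level couplings and the least number of doublets that reproduces each point. This number never exceeds four. The two-photon decay has no such limit. For $N$ doublets with a stable, unitary potential, we bound the charged-scalar loop from both sides by explicit functions growing like $\sqrt N$. In the alignment limit, and for charged masses in a stated range, both bounds are attained to within 1.6% for every $N$.

## 1 Introduction

The Standard Model (SM) breaks the electroweak symmetry with one scalar doublet, but any number $N$ keeps $\rho=1$ at tree level [1]. If only the lightest neutral scalar $h_1$ is within reach, $N$ must be inferred from its couplings. Akeroyd [2] compared the two-Higgs-doublet model (2HDM) with the general multi-Higgs-doublet model (MHDM). He proposed that the latter could be recognised by an extreme branching ratio (BR) together with a $Zh_1$ cross-section above half the SM value.

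Pattern relations and sum rules for the couplings have since been derived [3–5]. Barger, Logan and Shaughnessy [6] catalogued the doublet and singlet models that one CP-even scalar can distinguish. They left aside CP violation and loop-induced couplings. Yagyu [7] compared two and three doublets with CP conserved, and the CP-violating three-doublet model has been explored numerically [8].

For $h_1\to\gamma\gamma$, stability and unitarity limit the enhancement from one charged Higgs boson [9]. The effect of many charged scalars has been studied in simplified models [10]. Bhattacharyya and Das [11] used this decay to constrain the number of doublets when a symmetry prevents decoupling. We know of no earlier sharp bound for the general potential with arbitrary $N$.

In this paper we treat every $N$, with CP violation. Section 2 solves the identification problem for the tree-level couplings and replaces the cross-section criterion of Ref. [2] by an exact maximum. Section 3 shows that the two-photon decay can certify arbitrarily many doublets. Our conclusions are in Section 4.

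## 2 Extended Higgs Sectors

We impose two conditions on the Yukawa sector:

(i) Each fermion type $f=u,d,e$ couples to a single doublet [12].

(ii) The vacuum expectation value (VEV) of that doublet obeys $v_i^2/v^2\ge\epsilon_f>0$, where $v=246$ GeV and $\epsilon_u+\epsilon_d+\epsilon_e<1$.

Condition (ii) is an upper limit on the Yukawa couplings. For example, the bound $\tan\beta\ge1.25$ used in Ref. [2] corresponds to $\epsilon_u=0.61$.

Write the neutral components as $(v\hat v_i+\phi_i)/\sqrt2$, where $\hat v$ is a unit vector with entries $v_i/v\ge0$ and $\phi\in\mathbb C^N$. The scalar $h_1$, of mass $m$, is the fluctuation along a unit vector $x\in\mathbb C^N$. It is orthogonal to the Goldstone direction $i\hat v$, so $\hat v^\dagger x$ is real. Its couplings relative to the SM are

$$\kappa_V=\hat v^\dagger x,\qquad \kappa_f=x_i/\hat v_i ,\tag{1}$$

where $i$ is the doublet coupled to $f$. The imaginary part of $\kappa_f$ is the pseudoscalar coupling, with reversed sign for up-type quarks. The $Zh_1$ cross-section is $\kappa_V^2\,\sigma_{\rm SM}$.

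If $\kappa_V=1$, then $x=\hat v$ and one doublet suffices. We therefore take $0<\kappa_V<1$ and define

$$s^2=1-\kappa_V^2,\qquad y=x-\kappa_V\hat v,\qquad\text{so that}\qquad \hat v^\dagger y=0,\quad |y|^2=s^2 .\tag{2}$$

Let $\kappa_1,\dots,\kappa_F$, with $F\le3$, be the distinct values among $\kappa_u,\kappa_d,\kappa_e$. Let $\epsilon_j$ be the largest $\epsilon_f$ among the fermions with $\kappa_f=\kappa_j$. Put $\delta_j=\kappa_j-\kappa_V$ and

$$Q(p)=\sum_jp_j|\delta_j|^2+\frac{\big|\sum_jp_j\delta_j\big|^2}{p_0},\qquad p_0=1-\sum_jp_j .\tag{3}$$

**Result 1.**

(a) The couplings occur in some MHDM if and only if $\kappa_V^2+Q(\epsilon)\le1$.

(b) In that case the least number of doublets is $F$ or $F+1$. Four doublets therefore feign every MHDM at this level.

(c) The least number is $F$ if and only if there are $p_j\ge\epsilon_j$ with

$$\sum_jp_j=1,\qquad\sum_jp_j\delta_j=0,\qquad\sum_jp_j|\delta_j|^2=s^2 .\tag{4}$$

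To prove necessity in (a), note that $|y-\zeta\hat v|^2=s^2+|\zeta|^2$ for every complex $\zeta$. For each $j$, keep one component on the left that belongs to a doublet with coupling $\kappa_j$ and $\hat v_i^2\ge\epsilon_j$. This gives

$$\sum_j\epsilon_j|\delta_j-\zeta|^2-|\zeta|^2\le s^2 .\tag{5}$$

The maximum of the left side over $\zeta$ is $Q(\epsilon)$.

Conversely, take $F$ doublets with $\hat v_j=\sqrt{p_j}$ and $y_j=\sqrt{p_j}\,\delta_j$. Add one doublet without Yukawa couplings, with $\hat v_0=\sqrt{p_0}$ and $y_0=-\sum_jp_j\delta_j/\sqrt{p_0}$. Then $\hat v^\dagger y=0$ and $|y|^2=Q(p)$.

Start at $p=\epsilon$ and increase $p_1$. If $Q$ equals $s^2$ at some point with $p_0>0$, Eq. (2) is satisfied. Otherwise $Q<s^2$ throughout, so at the endpoint $p_0=0$ we have $\sum p_j\delta_j=0$ and $\sum p_j|\delta_j|^2\le s^2$. The extra doublet then has no VEV, and $y_0$ can be chosen freely to make $|y|^2=s^2$.

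Finally, distinct couplings require distinct doublets, so $N\ge F$. For $N=F$, Eq. (2) is exactly Eq. (4). This proves Result 1 for the mixing vector $x$, and a potential that produces $x$ is given below.

Eq. (4) can be solved in every case. It remains only to compare the resulting $p_j$ with $\epsilon_j$.

- **$F=1$.** There is no solution.
- **$F=2$.** The condition is $\delta_1\delta_2^*=-s^2$, with $p_1=|\delta_2|/(|\delta_1|+|\delta_2|)$. This is the known 2HDM pattern relation [3].
- **$F=3$, with the $\kappa_j$ collinear in the complex plane.** The line must contain $\kappa_V$, so $\delta_j=e^{i\chi}d_j$ with $d_j$ real. Then $p_j=(s^2+d_kd_l)/[(d_j-d_k)(d_j-d_l)]$, where $j,k,l$ are distinct. Inversion formulae for real couplings were given in Ref. [6].
- **$F=3$, not collinear.** The $p_j$ are the barycentric coordinates of $\kappa_V$ in the triangle $\kappa_u\kappa_d\kappa_e$. Let its circumcircle have centre $\kappa_0$ and radius $R_0$. Since $\sum p_j|\kappa_j-\kappa_0|^2=\sum p_j|\delta_j|^2+|\kappa_V-\kappa_0|^2$, the remaining condition is

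$$R_0^2-|\kappa_V-\kappa_0|^2=1-\kappa_V^2 .\tag{6}$$

Eq. (6) is a pattern relation for the CP-violating three-doublet model. It has no counterpart for real couplings, and its violation requires a fourth doublet. A fourth doublet is known to free the charged Higgs couplings in a similar way [13].

We now construct the potential. Choose a vector $z$ with $\hat v^\dagger z=0$ and $z^\dagger y=1$, for instance $z=y/s^2$. For small $\xi>0$, let $a>m$ and $t>0$ solve $t=a\kappa_V-\xi$ and $at=m^2\kappa_V$. With $P=1-\hat v\hat v^\dagger$, define

$$R=m^2P+t\xi\,(zz^\dagger+P-yy^\dagger/s^2),\qquad vA=a-\xi(z\hat v^\dagger+\hat vz^\dagger),$$

$$V=\sum R_{ij}\Phi_i^\dagger\Phi_j+\tfrac12\Big(\sum A_{ij}\Phi_i^\dagger\Phi_j-\tfrac12v^2\,\hat v^\dagger A\hat v\Big)^2 .\tag{7}$$

This potential is non-negative and vanishes in the vacuum. Its neutral mass operator is ${\cal M}^2\phi=R\phi+g\,{\rm Re}(g^\dagger\phi)$, where $g=vA\hat v=a\hat v-\xi z$. Hence

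$${\cal M}^2x=m^2y+t\xi z+tg=m^2x .$$

The operator ${\cal M}^2-m^2$ is positive definite on the subspace $\hat v^\dagger\phi=0$. That subspace has real codimension one among the physical neutral fields, so $h_1$ is strictly the lightest neutral scalar.

As $\xi\to0$, the largest scattering eigenvalue tends to $(2N+1)m^2/v^2$. For $N\le4$ and $m=125$ GeV this is well below the unitarity limit $8\pi$. If $z$ can be chosen real and no VEV vanishes, one may use $A={\rm diag}(g_i/v_i)$ instead, and condition (i) then follows from a softly broken symmetry. Result 1 places no requirement on the size of the gap between $h_1$ and the other scalars.

We turn to the criterion of Ref. [2]. Neglecting fermion masses in the phase space, the fermionic BRs fix the moduli $|\kappa_f|$ up to a common factor. Let $r_j$ be their distinct values in any normalisation, not all zero, with $\epsilon_j$ defined as before. Over all MHDMs,

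$$\max\frac{\sigma(Zh_1)}{\sigma_{\rm SM}}=1-\frac{\sum_{j<k}\epsilon_j\epsilon_k(r_j-r_k)^2}{\sum_j\epsilon_jr_j^2}.\tag{8}$$

To see this, use

$$1-\kappa_V^2=|\hat v-\kappa_Vx|^2\ \ge\ \min_t\sum_j\epsilon_j(1-tr_j)^2 .$$

The minimum is the fraction in Eq. (8), and it occurs at $t=\sum\epsilon_jr_j/\sum\epsilon_jr_j^2$. Equality holds for $\hat v_j^2=\epsilon_j$ and $\kappa_j=tr_j/\kappa_V$, with one further doublet having $x_0=\hat v_0/\kappa_V$.

Suppose that $h_1\to b\bar b$ is absent while $|\kappa_u|=|\kappa_e|$. Then Eq. (8) gives $1-\epsilon_d$. The 2HDM of Model II$'$ already reaches this value at $\alpha=0$ and $\cos^2\beta=\epsilon_d$. The factor of one half in Ref. [2] therefore reflects the angles chosen there, and it does not separate the 2HDM from the MHDM.

## 3 Phenomenology of $h_1\to\gamma\gamma$

There are $n=N-1$ charged scalars, with masses $M_a$ and interactions $V\supset v\,g_a\,h_1H_a^+H_a^-$. At one loop they add to the CP-even two-photon amplitude the term [1]

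$$\Delta=\sum_ag_aW(M_a),\qquad W(M)=\frac{2v^2}{m^2}\left(\frac{\arcsin^2\sqrt\tau}{\tau}-1\right),\qquad\tau=\frac{m^2}{4M^2}.\tag{9}$$

In this normalisation the SM amplitude is about $-6.5$ for $m=125$ GeV, so $\Delta<0$ is an enhancement. The $W$ and fermion loops are fixed by the couplings of Section 2. For $M>m/2$, the function $W$ is positive and decreasing.

We allow the most general renormalisable potential, with quartic part

$$V_4=\tfrac12\sum\lambda_{ij,kl}(\Phi_i^\dagger\Phi_j)(\Phi_k^\dagger\Phi_l),\qquad \lambda_{ij,kl}=\lambda_{kl,ij}=\lambda^*_{ji,lk}.$$

On Hermitian matrices, with norm $\|K\|^2={\rm tr}\,K^2$, define the real symmetric forms

$$D(K,K')=\sum\lambda_{ij,kl}K_{ji}K'_{lk},\qquad E(K,K')=\sum\lambda_{ij,kl}K_{li}K'_{jk}.\tag{10}$$

The high-energy scalar scattering matrices are the following [5, 14]:

- $2D+E$, for zero hypercharge and isospin 0;
- $E$, for zero hypercharge and isospin 1;
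- $L_{(ik),(jl)}=\lambda_{ij,kl}$, for the scattering of two doublets.

Our assumptions are:

(i) The potential is bounded from below, so $V_4\ge0$.

(ii) All eigenvalues of these matrices have modulus at most $\Lambda=8\pi$.

(iii) $h_1$ is the lightest neutral scalar, and $\kappa_V=\cos\theta$ with $0\le\theta\le\pi/3$.

(iv) All charged masses satisfy $M_a\ge M_c>m/2$.

Write $\lambda=m^2/v^2$.

**Result 2.** For every $N\ge2$,

$$-W(M_c)\,B_-\le\Delta\le W(M_c)\,B_+,\tag{11}$$

where

$$B_+=\Lambda\min\Big\{\sqrt n,\ \frac{n+\sqrt n}{3}\Big\},\qquad B_-=n\cos^2\frac\theta2\,\sqrt{\frac{\Lambda(\lambda+\Lambda\theta^2/3)}{\max(3,n+1)}}+B_+\sin^2\frac\theta2 .\tag{12}$$

At $\kappa_V=1$ the bounds cannot be improved by more than the factor $r=\sqrt{1-3\lambda/\Lambda}$, which is $0.984$ for $m=125$ GeV. More precisely, $r$ times the lower bound is attained for any $M_c>m$. Likewise, $r$ times the upper bound is attained for any $M_c^2\ge m^2+\Lambda v^2/3$, that is, above about 720 GeV.

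Applying the two-doublet limits to each charged scalar separately would give bounds linear in $n$. Those in Eq. (12) grow only like $\sqrt n$.

**The couplings $g_a$.** Put $q(w)=D(ww^\dagger,ww^\dagger)=E(ww^\dagger,ww^\dagger)$. If the upper and lower components of the doublets form vectors $c$ and $w$, then

$$V_4=\tfrac12q(w)+D(ww^\dagger,cc^\dagger)+\tfrac12q(c).\tag{13}$$

Assumptions (i) and (ii) give $0\le q\le\Lambda/3$ on unit vectors. Let $c_a$ be the orthonormal charged mass eigenvectors. Eq. (13) gives $g_a=D(K_1,c_ac_a^\dagger)$, where

$$K_1=\tfrac12(\hat vx^\dagger+x\hat v^\dagger)=\cos^2\frac\theta2\,w_+w_+^\dagger-\sin^2\frac\theta2\,w_-w_-^\dagger ,\tag{14}$$

and $w_\pm$ are the unit vectors along $x\pm\hat v$. The second term is absent at $\theta=0$.

Let $\Pi$ project onto any $k$ of the $c_a$, so that $\|\Pi\|=\sqrt k$. To obtain Eq. (11) it suffices to bound $D(K_1,\Pi)$ for the states with $g_a>0$, and then for those with $g_a<0$. The bounds below increase with $k$, so we may set $k=n$ at the end.

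**Upper bound.** Let $w$ be a unit vector. From $2D=(2D+E)-E$ we obtain $|D(ww^\dagger,\Pi)|\le\Lambda\sqrt k$.

Next, $(D-E)(ww^\dagger,c_ac_a^\dagger)$ is the expectation value of $L$ in the vector $(w\otimes c_a-c_a\otimes w)/\sqrt2$, whose norm is at most one. The identity $3D=(2D+E)+(D-E)$ then gives $|D(ww^\dagger,\Pi)|\le\Lambda(\sqrt k+k)/3$. Together,

$$|D(ww^\dagger,\Pi)|\le B_+ .\tag{15}$$

With Eq. (14), this proves the upper bound.

**Lower bound.** Eq. (13) must be non-negative for all lengths of $w$ and $c$. This gives the familiar stability condition [15]

$$D(ww^\dagger,cc^\dagger)\ge-\sqrt{q(w)q(c)} .$$

Average it over unit vectors $c$ in the range of $\Pi$, using

$$\langle cc^\dagger\rangle=\frac\Pi k,\qquad\langle c_jc_i^*c_lc_p^*\rangle=\frac{\Pi_{ji}\Pi_{lp}+\Pi_{li}\Pi_{jp}}{k(k+1)} .$$

Since $2(D+E)=(2D+E)+E$, unitarity bounds the average of $q$:

$$\langle q(c)\rangle=\frac{(D+E)(\Pi,\Pi)}{k(k+1)}\le\frac{\Lambda}{k+1}.\tag{16}$$

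This is the source of the $\sqrt n$ law. Each charged direction needs a large self-coupling to be stable, but unitarity does not let all of them have one. Using also $q\le\Lambda/3$ and the concavity of the square root,

$$D(w_+w_+^\dagger,\Pi)\ge-k\sqrt{\frac{\Lambda\,q(w_+)}{\max(3,k+1)}} .\tag{17}$$

It remains to bound $q(w_+)$. Let $T$ be the symmetric real four-linear form with $T(w,w,w,w)=q(w)$. Eliminating the quadratic terms of the potential by the stationarity condition gives

$${\rm Re}(w^\dagger{\cal M}^2\hat v)=v^2\,T(\hat v,\hat v,\hat v,w).\tag{18}$$

Taking $w=x$ gives $T(\hat v,\hat v,\hat v,x)=\lambda\cos\theta$. Taking $w=\hat v$ gives $q(\hat v)=\lambda+\lambda_0$, where $\lambda_0\ge0$ because $h_1$ is the lightest neutral state. At $\theta=0$ we have $q(w_+)=\lambda$.

For $\theta>0$, consider

$$f(\psi)=q\big(\hat v\cos\psi+(y/s)\sin\psi\big).$$

It satisfies $f(0)=\lambda+\lambda_0$, $f'(0)=-4\lambda_0\cot\theta$ and $f(\theta/2)=q(w_+)$. It is a trigonometric polynomial of degree at most four with values in $[0,\Lambda/3]$.

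Bernstein's inequality [16] states that a trigonometric polynomial $h$ of degree $d$ obeys $\max|h'|\le d\max|h|$. Applied twice to $f-\Lambda/6$, it gives $|f''|\le8\Lambda/3$. By Taylor's theorem,

$$q(w_+)\le\lambda+\lambda_0(1-2\theta\cot\theta)+\frac{\Lambda\theta^2}3\le\lambda+\frac{\Lambda\theta^2}3 ,\tag{19}$$

because $2\theta\cot\theta>1$ for $\theta\le\pi/3$. The masses of the heavier neutral scalars have dropped out. Eqs. (14), (15), (17) and (19) prove the lower bound.

**Models that approach the bounds.** Let one doublet $H$ carry the VEV and all Yukawa couplings, and call the others $\eta_a$. With $\Sigma=\sum_a|\eta_a|^2$, take

$$V=-\tfrac12\lambda v^2|H|^2+\mu^2\Sigma+V_4,$$

$$V_4=\tfrac12\lambda|H|^4+\lambda_3|H|^2\Sigma+\lambda_4\sum_a|H^\dagger\eta_a|^2+\tfrac12\lambda_2\Sigma^2+\tfrac12\lambda_2'\sum_{a,b}|\eta_a^\dagger\eta_b|^2 .\tag{20}$$

Here $\kappa_V=1$ and $g_a=\lambda_3$. The charged masses are $M_c^2=\mu^2+\lambda_3v^2/2$, and the extra neutral scalars have squared mass $M_c^2+\lambda_4v^2/2$.

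The scattering eigenvalues are those of the two blocks

$$\begin{pmatrix}3\lambda&\sqrt n(2\lambda_3+\lambda_4)\\ \sqrt n(2\lambda_3+\lambda_4)&(2n+1)\lambda_2+(n+2)\lambda_2'\end{pmatrix},\qquad\begin{pmatrix}\lambda&\sqrt n\lambda_4\\ \sqrt n\lambda_4&\lambda_2+n\lambda_2'\end{pmatrix},\tag{21}$$

together with members of the list

$$\lambda,\quad\lambda_3,\quad\lambda_3\pm\lambda_4,\quad\lambda_3+2\lambda_4,\quad\lambda_2,\quad\lambda_2\pm\lambda_2',\quad\lambda_2+2\lambda_2'.\tag{22}$$

A block with diagonal entries $d_1,d_2\in[0,\Lambda]$ and off-diagonal entry $b$ obeys unitarity if $b^2\le(\Lambda-d_1)(\Lambda-d_2)$. We write $\Lambda'=\Lambda-3\lambda=r^2\Lambda$.

For the *lower* bound, take $\gamma>0$, $0\le\omega\le1$ and

$$V_4=\frac{1-\omega}2\,Y^2+\frac\omega2\Big|\sqrt\lambda\,H^\dagger\vec\sigma H+\gamma\sum_a\eta_a^\dagger\vec\sigma\eta_a\Big|^2,\qquad Y=\sqrt\lambda\,|H|^2-\gamma\Sigma .\tag{23}$$

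This has the shape of a supersymmetric $D$-term. It corresponds to

$$\lambda_3=-\gamma\sqrt\lambda,\qquad\lambda_4=2\omega\gamma\sqrt\lambda,\qquad\lambda_2=(1-2\omega)\gamma^2,\qquad\lambda_2'=2\omega\gamma^2 .$$

Choose $\gamma^2=\Lambda'/\max(3,n+1)$. Take $\omega=1$ for $n=1$ and $\omega=n/(2n-2)$ for $n\ge2$.

For $n\ge2$, both lower diagonal entries in Eq. (21) equal $\Lambda'$, and

$$b^2\le\frac{n^3}{(n-1)^2(n+1)}\,\lambda\Lambda'\le\frac83\,\lambda\Lambda' .$$

For $n=1$ these entries are $\Lambda'$ and $\Lambda'/3$, and $b^2\le\frac43\lambda\Lambda'$. In each case $b^2\le3\lambda\Lambda'\le(\Lambda-d_1)(\Lambda-d_2)$. The numbers in Eq. (22) are at most $3\max(\gamma^2,\lambda)\le\Lambda$ in modulus, so unitarity holds.

To check the vacuum, write $V=V_4-\frac12\sqrt\lambda\,v^2Y+M_c^2\Sigma$. If $Y<0$, then $V\ge0$. If $Y\ge0$, the triangle inequality gives $V_4\ge Y^2/2$, so $V\ge-\lambda v^4/8$, which is the vacuum energy. The vacuum is therefore a global minimum. For $M_c>m$ the scalar $h_1$ is the lightest, and $\sum g_a=-n\gamma\sqrt\lambda=-rB_-$.

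For the *upper* bound, take

$$\lambda_2=\lambda_2'=0,\qquad\lambda_3=\frac{rB_+}{n},\qquad\lambda_4=\frac{r\Lambda}{\sqrt n}-2\lambda_3 .\tag{24}$$

Eq. (12) gives $-\lambda_3\le\lambda_4<0$, $\sqrt n\,\lambda_3\le r\Lambda$ and $\lambda_3-\lambda_4\le r\Lambda$. Thus both blocks have $d_2=0$ and $b^2\le\Lambda\Lambda'$, and the numbers in Eq. (22) obey unitarity.

Since $\lambda_3<2\Lambda/3$, the stated range of $M_c$ gives $\mu^2>m^2$. The terms containing the $\eta_a$ then have a non-negative sum, so the vacuum is global and $h_1$ is the lightest scalar. Here $\sum g_a=rB_+$, which completes the proof of Result 2.

The growth with $n$ does not depend on breaking custodial symmetry. In Eq. (23) take $\omega=0$ and $\gamma^2=\Lambda'/(2n+1)$. The lower diagonal entries in Eq. (21) are then at most $\Lambda'$, and $b^2\le2\lambda\Lambda'$. All extra scalars are degenerate, so they do not shift $\rho$ at one loop, yet $|\Delta|$ still exceeds $r/\sqrt2\simeq0.70$ of the bound.

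**Numerical values.** Table 1 evaluates Eq. (12) for $m=125$ GeV. The percentages are the largest enhancement of the amplitude by charged scalars, $W(M_c)B_-/6.5$, for $M_c=300$ GeV, where $W=0.115$.

| $N$ | 2 | 3 | 4 | 5 | 10 |
|---|---|---|---|---|---|
| $B_+$ | 16.8 | 28.6 | 39.6 | 50.3 | 75.4 |
| $B_-$, $\kappa_V=1$ | 1.47 | 2.94 | 3.82 | 4.56 | 7.25 |
| Enhancement, $\kappa_V=1$ | 2.6% | 5.2% | 6.7% | 8.0% | 12.8% |
| $B_-$, $\kappa_V^2=0.99$ | 1.73 | 3.45 | 4.49 | 5.36 | 8.52 |
| Enhancement, $\kappa_V^2=0.99$ | 3.1% | 6.1% | 7.9% | 9.5% | 15.0% |

*Table 1: Bounds on the charged-scalar loop for $N$ doublets.*

Suppose that $\kappa_V=1$ and that no charged scalar lies below 300 GeV. A 7% enhancement of the amplitude is then impossible with four doublets and possible with five. By Result 1, no measurement of $\kappa_V$ and the $\kappa_f$ could draw this distinction. More generally, an enhancement at $\kappa_V=1$ implies

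$$N\ge1+\frac{\Delta^2}{\Lambda\lambda\,W(M_c)^2}.\tag{25}$$

These statements use the tree-level potential and the one-loop amplitude, and higher orders can matter near the unitarity limit. The derivation also holds for a more conservative $\Lambda>3\lambda$. Sharpness has been shown only at $\kappa_V=1$ and only under assumptions (i)–(iv). Further collider or cosmological constraints can only narrow the range in Eq. (11).

## 4 Conclusions

We have determined what the lightest neutral Higgs boson can reveal about the number of doublets, allowing for CP violation.

With natural flavour conservation, its tree-level couplings fill exactly the region $\kappa_V^2+Q(\epsilon)\le1$, and Eq. (4) decides the least number of doublets at each point. Three doublets with non-collinear complex Yukawa couplings obey the circle relation of Eq. (6). Four doublets reproduce every allowed point. The largest $Zh_1$ cross-section for given BRs is Eq. (8), and a large cross-section with an extreme BR is not by itself evidence against the 2HDM.

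The two-photon decay goes further. Stability and unitarity confine the charged-scalar loop to a range that grows like $\sqrt N$, and explicit potentials come within 1.6% of its ends in the alignment limit. No fixed number of doublets can feign all MHDMs in this channel. A measured deviation, combined with a lower limit on the charged masses, gives a lower bound on $N$.
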